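\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\title{On projective manifolds with the cohomology of a hyperk\"ahler manifold.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the rational cohomology ring of a compact K\"ahler manifold does not decide whether it is hyperk\"ahler in dimensions greater than two, even together with its Hodge structure and the Chern numbers. For every odd prime $p$ we construct infinitely many pairwise non-homeomorphic projective manifolds of dimension $2p-2$ and Kodaira dimension $p-1$ which share all these invariants with a generalised Kummer variety. The cohomology rings already agree over $\Z[1/p]$. The examples have fundamental group $\Z/p$.
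\end{abstract}

\section{Introduction.}

Some K\"ahler manifolds can be recognised from their topology. A K\"ahler manifold homeomorphic to $\PP^n$ is isomorphic to it \cite{HK}\,\cite{Yau}, and a compact K\"ahler manifold with the integral cohomology ring of a complex torus is a torus \cite{Cat}. Catanese asked whether rational coefficients suffice in the second statement, and Debarre, Jiang and Lahoz showed that they do not \cite{DJL}. In this paper we consider the corresponding problem for hyperk\"ahler manifolds.

By a {\sl hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold $M$, of dimension $2n$, such that $H^0(M,\Omega^2)$ is spanned by a symplectic form. Its cohomology ring is very special. There are a non-degenerate quadratic form $q$ on $H^2(M,\Q)$ and a constant $c>0$ such that
\begin{equation}\label{fujiki}
\int_M\alpha^{2n}=c\,q(\alpha)^n
\end{equation}
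(\cite{Bea}\,\cite{Fuj}). Debarre, Huybrechts, Macr\`\i\ and Voisin proved that among hyperk\"ahler fourfolds the integral cohomology ring characterises the deformations of the Hilbert square of a K3 surface \cite{DHMV}. There the symplectic form is given in advance, and one would like to know whether it has to be.

\begin{question}\label{question}
Let $X$ be a compact K\"ahler manifold whose rational cohomology ring, with its Hodge structure, is that of a hyperk\"ahler manifold of dimension at least four. Is $X$ hyperk\"ahler? Does it at least have Kodaira dimension zero?
\end{question}

I do not know a printed source for the question in this form. It is the hyperk\"ahler counterpart of Catanese's; a weaker notion of cohomologically hyperk\"ahler manifold was introduced by Oguiso \cite{Og}.

Dimension two has to be excluded because of Kodaira's homotopy K3 surfaces \cite{Kod}, which are logarithmic transforms of elliptic K3 surfaces. The usual passage from surfaces to fourfolds does not carry these examples along. Indeed, let $S$ be a properly elliptic homotopy K3 surface, let $\delta$ be the exceptional divisor of $S^{[2]}$, and let $\alpha\in H^2(S)\subset H^2(S^{[2]})$. Then $\delta\alpha^3=0$, while $\delta^3\alpha$ is a non-zero multiple of $K_S\cdot\alpha$. This is incompatible with (\ref{fujiki}).

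We will answer both parts of question \ref{question} in the negative. To state the result we need a definition. Let $M$ be a projective hyperk\"ahler manifold of dimension $2n$, and let $f\colon M\to\PP^n$ be a surjective morphism with connected fibres. By Matsushita's theorems \cite{Mat} it is a Lagrangian fibration, and all fibres $M_x$ have dimension $n$. We write $h\in H^2(M)$ for the pullback of the hyperplane class. An automorphism $\tau$ of $M$ will be called {\sl admissible} if it has prime order, $f\tau=f$, and there is a finite set $Z\subset\PP^n$ such that for every $x\notin Z$ the restriction of $\tau$ to $M_x$ has no fixed points and is homotopic to the identity.

\begin{theorem}\label{main}
Suppose $f\colon M\to\PP^n$ has an admissible automorphism of order $p$. Then for every $d\ge1$ there is a projective manifold $X_d$ of dimension $2n$ with the following properties.
\begin{itemize}
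\item[(a)] The canonical bundle of $X_d$ is semiample and $\kappa(X_d)=n$.
\item[(b)] There is an isomorphism of graded rings
$$\varphi\colon H^*(M,\Z[1/p])\longrightarrow H^*(X_d,\Z[1/p])$$
which preserves the integral and the rational Hodge structure.
\item[(c)] In rational cohomology $c(X_d)=\varphi\bigl(c(M)(1+dh)(1+pdh)^{-1}\bigr)$, and $X_d$ has the same Chern numbers as $M$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{maincor}
Let $p$ be an odd prime, and let $M$ be the generalised Kummer variety of dimension $2p-2$ of a product of two elliptic curves. There are infinitely many pairwise non-homeomorphic projective manifolds of Kodaira dimension $p-1$, with fundamental group $\Z/p$, which have the same cohomology ring over $\Z[1/p]$, the same Hodge structure and the same Chern numbers as $M$.
\end{corollary}

In particular question \ref{question} has a negative answer in dimensions $4,8,12,20,\dots$. Our examples are not simply connected, and they do not decide whether a K\"ahler manifold {\em homeomorphic} to a hyperk\"ahler manifold of dimension at least four is hyperk\"ahler (see remark \ref{open}).

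The manifold $X_d$ is a logarithmic transform of $M$ along a hypersurface in $\PP^n$. The idea of this operation is Kodaira's. We perform it globally, as a diagonal quotient of a cyclic cover, a device which also underlies the examples of \cite{DJL}. The difficulty for $n\ge2$ is that the hypersurface cannot avoid the singular fibres, and admissibility is what allows us to cross them. That a fibrewise automorphism acts trivially on cohomology wherever it belongs to a connected group is familiar from Ng\^o's work on the Hitchin fibration \cite{Ngo}. To tell the $X_d$ apart we recover the canonical class from the factors of two topologically invariant polynomials on $H^2$.

\section{The logarithmic transform.}

In this section and the next two, $\tau$ is an admissible automorphism of order $p$ and $Z$ is the finite set in the definition.

Choose a general form $s$ of degree $pd$ on $\PP^n$, and let $\Delta$ be its zero divisor. Then $\Delta\cap Z=\emptyset$, and by Bertini's theorem the divisors $\Delta$ and $f^*\Delta$ are smooth. Let $B\to\PP^n$ be the cyclic cover defined by $y^p=s$ in the total space of $\OO(d)$, and let $\rho$ generate its Galois group. Put
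$$Y=M\times_{\PP^n}B.$$
This is a cyclic cover of $M$, totally ramified over the non-empty smooth divisor $f^*\Delta$. Hence it is a connected projective manifold. Its reduced ramification divisor $R$ is given by $y=0$, so $\OO_Y(R)$ is the pullback of $\OO(d)$. The automorphisms $\tau$ and $\rho$ act on $Y$ through the two factors, and commute. We define
$$X=X_d=Y/\langle\tau\rho\rangle .$$
It maps to $\PP^n$ and inherits an action of $\tau$. We have
\begin{equation}\label{N}
M/\langle\tau\rangle=Y/\langle\tau,\rho\rangle=X/\langle\tau\rangle=:N,
\end{equation}
and both $M\to N$ and $X\to N$ have degree $p$.

\begin{proposition}\label{smooth}
The map $Y\to X$ is \'etale. The variety $X$ is a projective manifold with semiample canonical bundle and $\kappa(X)=n$.
\end{proposition}

\begin{proof}
Suppose $(m,b)\in Y$ is fixed by $\tau\rho$. Since $m$ is fixed by $\tau$, the point lies over $Z$. Since $b$ is fixed by $\rho$, it lies over $\Delta$. This is impossible, and as $p$ is prime the group $\langle\tau\rho\rangle$ acts freely.

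Because $K_M$ is trivial, $K_Y=\OO_Y((p-1)R)$ is the pullback of the ample bundle $\OO((p-1)d)$ under the surjection $Y\to\PP^n$. So $K_Y$ is semiample of Iitaka dimension $n$. Both properties pass to the \'etale quotient.
\end{proof}

We will need the fibres of $X\to\PP^n$ as topological spaces. If $x\notin\Delta$, then $\rho$ permutes the $p$ points of $B_x$ cyclically. The choice of one such point $b$ gives a $\tau$-equivariant identification
\begin{equation}\label{ident}
M_x\cong X_x,\qquad m\mapsto[m,b],
\end{equation}
compatible with the maps to $N_x=M_x/\langle\tau\rangle$. If $x\in\Delta$, then $B_x$ is a single point. In that case $X_x\to N_x$ is a homeomorphism and $\tau$ acts trivially on $X_x$.

\begin{remark}
The fibres of $X$ over $\Delta$ have multiplicity $p$. By contrast, a Lagrangian fibration of a hyperk\"ahler manifold over $\PP^n$ has no multiple fibres in codimension one \cite{KOS}\,\cite{KV}.
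\end{remark}

\section{Comparison of the cohomology rings.}

The common quotient $N$ sees only the $\tau$-invariant cohomology of $M$ and $X$. To retain the rest we divide by $\tau$ only away from $Z$. We use sheaf cohomology with constant coefficients, which for varieties is singular cohomology.

\begin{proposition}\label{zigzag}
There are a compact Hausdorff space $W$ with an action of $\tau$, and equivariant continuous maps
$$M\stackrel{a}{\longrightarrow}W\stackrel{a'}{\longleftarrow}X$$
over $N$, such that $a^*$ and $a'^*$ are isomorphisms for every coefficient ring $\Lambda$ in which $p$ is invertible.
\end{proposition}

\begin{proof}
Let $U\subset\PP^n$ be a union of small open balls centred at the points of $Z$, whose closures are disjoint from each other and from $\Delta$. Let $W$ be the quotient of $M$ in which $m$ is identified with $\tau m$ whenever $f(m)\notin U$. The equivalence relation is closed, so $W$ is compact Hausdorff. Let $a$ be the quotient map. The part of $W$ over $U$ is $f^{-1}(U)$, and the part over $\PP^n\setminus U$ is the corresponding part of $N$.

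Choose a continuous section of $B\to\PP^n$ over $\overline U$. By (\ref{ident}) it gives an equivariant homeomorphism $X|_{\overline U}\to M|_{\overline U}$ over $N$. We define $a'$ over $\overline U$ as this homeomorphism followed by $a$. Over $\PP^n\setminus U$ we define it as the map $X\to N$. The two definitions agree over $\partial U$, so $a'$ is continuous. It is equivariant, and compatible with the maps to $N$.

The spaces $M$, $W$ and $X$ are proper over $\PP^n$. By proper base change and the Leray spectral sequence, it suffices to show that $a$ and $a'$ induce isomorphisms on the cohomology of the fibres over each $x\in\PP^n$. If $x\in U$, both maps of fibres are homeomorphisms. If $x\notin U$, then $W_x=M_x/\langle\tau\rangle$, and since $p$ is invertible in $\Lambda$,
$$H^*(W_x,\Lambda)=H^*(M_x,\Lambda)^\tau .$$
As $x\notin Z$, the map $\tau$ is homotopic to the identity on $M_x$, so the right hand side is all of $H^*(M_x,\Lambda)$. This proves the claim for $a$. By (\ref{ident}) it also proves the claim for $a'$ if $x\notin\Delta$. Finally, if $x\in\Delta$ then $X_x\to W_x=N_x$ is a homeomorphism.
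\end{proof}

We put $\varphi=a'^*\circ(a^*)^{-1}$. It is a $\tau$-equivariant isomorphism of graded rings.

\begin{proposition}\label{hodge}
The isomorphism $\varphi$ preserves the rational Hodge structure and the integral. If $\gamma\in H^*(M,\Q)$ is $\tau$-invariant, then $\gamma$ and $\varphi(\gamma)$ have the same pullback to $Y$.
\end{proposition}

\begin{proof}
Let $T$ be either $M$ or $X$. We have a decomposition of Hodge structures
$$H^*(T,\Q)=H^*(T,\Q)^\tau\oplus V_T,\qquad V_T=(1-\tau^*)H^*(T,\Q).$$
It is orthogonal for the Poincar\'e pairing, and is respected by $\varphi$.

By (\ref{N}) the first summand is the pullback of $H^*(N,\Q)$. Since $a$ and $a'$ are maps over $N$, the map $\varphi$ sends the pullback of a class on $N$ to the pullback of the same class. This proves the last assertion. Pullback to $Y$ is an injective morphism of Hodge structures, so $\varphi$ preserves the Hodge structure on the first summand. It preserves the integral because $Y$ has degree $p$ over both $M$ and $X$.

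It remains to treat the second summand. We claim that $V_T$ lies in degree $2n$ and has pure Hodge type $(n,n)$. Let $T_Z$ be the union of the fibres over $Z$. By admissibility and the description of the fibres of $X$, the automorphism $\tau$ acts trivially on the cohomology of every fibre over $\PP^n\setminus Z$. By the Leray spectral sequence it acts unipotently on $H^*(T\setminus T_Z,\Q)$, and therefore trivially, as it has finite order. Hence $V_T$ restricts to zero on $T\setminus T_Z$. In other words, its part $V_T^i$ of degree $i$ is contained in the image of
$$H_{4n-i}(T_Z,\Q)\longrightarrow H_{4n-i}(T,\Q)\cong H^i(T,\Q).$$
Now $T_Z$ has complex dimension $n$. Thus $V_T^i=0$ for $i<2n$, and every element of $V_T^{2n}$ is a combination of classes of components of $T_Z$. The Poincar\'e pairing on $V_T$ is non-degenerate, so $V_T^i=0$ for $i>2n$ as well. This proves the claim, and with it the proposition.
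\end{proof}

\section{Proof of theorem \ref{main}.}

Besides (\ref{fujiki}) we will use its generalisation to characteristic classes (\cite{Fuj}, \cite[1.11]{Huy}). If $\gamma\in H^{4j}(M,\Q)$ is a polynomial in the Chern classes of the hyperk\"ahler manifold $M$, there is a constant $c_\gamma$ such that
\begin{equation}\label{genfujiki}
\int_M\gamma\,\alpha^{2n-2j}=c_\gamma\,q(\alpha)^{n-j}\qquad\text{for all }\alpha\in H^2(M,\Q).
\end{equation}
Note that $q(h)=0$ by (\ref{fujiki}), since $h^{n+1}=0$.

\begin{proof}[Proof of theorem \ref{main}]
Part (a) is proposition \ref{smooth}, and part (b) follows from propositions \ref{zigzag} and \ref{hodge}.

For (c), the cover $Y\to M$ has the local form $y\mapsto y^p$ along $R$, so
$$\Omega_{Y/M}\cong\OO_Y(-R)/\OO_Y(-pR).$$
Omitting pullbacks from the notation, we get $T_Y=T_M+\OO(R)-\OO(pR)$ in the K-group of $Y$. The class of $R$ is $dh$, and hence
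$$c(Y)=c(M)\,\frac{1+dh}{1+pdh}.$$
The left hand side is the pullback of $c(X)$, since $Y\to X$ is \'etale. The right hand side is the pullback of a $\tau$-invariant class on $M$. The formula for $c(X)$ now follows from proposition \ref{hodge}.

By this formula, a Chern number of $X$ differs from the corresponding Chern number of $M$ by a sum of terms $\int_M\gamma h^k$, where $k>0$ and $\gamma\in H^{4n-2k}(M,\Q)$ is a polynomial in the Chern classes of $M$. If $k$ is odd then $\gamma=0$, because $T_M\cong\Omega_M$ and the odd Chern classes vanish rationally. If $k$ is even the term vanishes by (\ref{genfujiki}), because $q(h)=0$.
\end{proof}

\begin{remark}
For $n\ge2$ the proof of proposition \ref{hodge} shows that an admissible automorphism acts trivially on $H^2(M,\Q)$. Hilbert schemes of K3 surfaces have no such automorphisms \cite{Bea2}. Generalised Kummer varieties do, which is why we now turn to them.
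\end{remark}

\section{Examples.}

Let $p$ be an odd prime, $n=p-1$, and let $A=E\times F$ be a product of elliptic curves. The generalised Kummer variety $M\subset A^{[p]}$ parametrises the subschemes of length $p$ whose points, counted with multiplicity, add up to zero. It is a projective hyperk\"ahler manifold of dimension $2n$ with $b_2=7$, and $q$ has signature $(3,4)$ \cite{Bea}.

Projecting the cycle of a subscheme to $E$ gives a morphism
$$f\colon M\longrightarrow|p\cdot0_E|\cong\PP^n .$$
It has a section, given by the subschemes of $E\times\{0\}$. Its fibre over a reduced divisor is
$$Q=\{(y_1,\dots,y_p)\in F^p\mid\textstyle\sum y_i=0\}\cong F^n,$$
so $f$ has connected fibres. Choose a point $t\in F$ of order $p$. Translation by $(0,t)$ does not change the sum of $p$ points of $A$. It therefore induces an automorphism $\tau$ of $M$ of order $p$, with $f\tau=f$.

\begin{proposition}\label{adm}
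The automorphism $\tau$ is admissible.
\end{proposition}

\begin{proof}
Let $Z$ consist of the $p^2$ divisors $p\cdot e$ with $e\in E[p]$. The support of a subscheme fixed by $\tau$ contains an orbit of $(0,t)$. This orbit has $p$ points and lies in one fibre of $A\to E$. Hence all fixed points of $\tau$ lie over $Z$.

Now let $x=m_1e_1+\dots+m_ke_k\notin Z$, with the $e_i$ distinct and $m_i>0$. Then $k\ge2$. A point of $M_x$ is a disjoint union of subschemes $\xi_i$ of length $m_i$, with $\xi_i$ supported on $\{e_i\}\times F$. The group
$$G_x=\{(t_1,\dots,t_k)\in F^k\mid\textstyle\sum m_it_i=0\}$$
acts continuously on $M_x$, by translating $\xi_i$ by $(0,t_i)$. The greatest common divisor of the $m_i$ divides $p$ and is less than $p$, so it is $1$. Hence $(m_1,\dots,m_k)$ is part of a basis of $\Z^k$, and $G_x\cong F^{k-1}$ is connected. As $\tau$ acts on $M_x$ as the element $(t,\dots,t)$ of $G_x$, it is homotopic to the identity.
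\end{proof}

From now on $X_d$ denotes the manifold obtained from this $M$ and $\tau$.

\begin{proposition}\label{pi1}
The fundamental group of $X_d$ is $\Z/p$.
\end{proposition}

\begin{proof}
We have to show that $Y$ is simply connected. Since $n\ge2$ and $\Delta$ is smooth, $\pi_1(\PP^n\setminus\Delta)$ is cyclic and generated by a meridian. The complement of the ramification divisor in $B$ then also has a fundamental group generated by a meridian. So $B$ is simply connected.

The morphism $Y\to B$ of smooth varieties has connected fibres and a section. In particular it is smooth at some point of every fibre. By Nori's lemma \cite[lemma 1.5]{Nori} the sequence
$$\pi_1(Q)\longrightarrow\pi_1(Y)\longrightarrow\pi_1(B)=1$$
is exact, where $Q$ is a general fibre. Near the point $z=p\cdot0_E$ of $Z$ the cover $B\to\PP^n$ is trivial. It therefore suffices to find arbitrarily small open neighbourhoods $U'$ of $z$ with $f^{-1}(U')$ simply connected.

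Let $D\subset\mathbb C$ be a small disc about $0$, regarded as a neighbourhood of $0_E$. Put $C=\{(u_i)\in D^p\mid\sum u_i=0\}$ and $U'=C/S_p$. The Hilbert--Chow morphism
$$f^{-1}(U')\longrightarrow(C\times Q)/S_p$$
is a resolution of quotient singularities, so it induces an isomorphism on $\pi_1$ \cite[theorem 7.8]{Kol}. The target is the quotient of the convex set $C\times\widetilde Q$ by the group of affine maps
$$\Gamma=(H_1(F,\Z)\otimes L)\rtimes S_p .$$
Here $\widetilde Q$ is the universal cover of $Q$, and $L\subset\Z^p$ is the root lattice of vectors with sum zero. By Armstrong's theorem \cite{Arm} the fundamental group of the quotient is $\Gamma$ modulo the subgroup generated by the elements with a fixed point. But $\Gamma$ is generated by the elements $(\lambda\otimes r,s_r)$, where $\lambda\in H_1(F,\Z)$, $r$ is a root and $s_r$ is the corresponding transposition. These are affine involutions of a convex set, so they have fixed points.
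\end{proof}

\begin{proposition}\label{distinct}
If $X_d$ and $X_{d'}$ are homeomorphic, then $d/d'$ is an integral power of $p$.
\end{proposition}

\begin{proof}
We identify the cohomology of $X_d$ with that of $M$ by means of $\varphi$. Theorem \ref{main}(c) gives, for the first Pontryagin class,
$$p_1(X_d)=p_1(M)-(p^2-1)\,d^2h^2 .$$
Differentiating (\ref{fujiki}) twice in the direction $h$, and using $q(h)=0$, we find
$$\int_M h^2\alpha^{2n-2}=\frac{2n-2}{2n-1}\,c\,q(h,\alpha)^2\,q(\alpha)^{n-2}.$$
Together with (\ref{genfujiki}) this shows that
\begin{equation}\label{P}
P_d(\alpha):=\int_{X_d}p_1(X_d)\,\alpha^{2n-2}
=q(\alpha)^{n-2}\bigl(c'q(\alpha)-c''q(dh,\alpha)^2\bigr),
\end{equation}
with constants $c'$ and $c''\ne0$ which do not depend on $d$.

A homeomorphism $X_{d'}\to X_d$ induces an automorphism $u$ of the free $\Z[1/p]$-module $H^2(M,\Z[1/p])$. It satisfies $q(u\alpha)^n=\pm q(\alpha)^n$, with the minus sign if the orientation is reversed. Since $n$ is even, the orientation is preserved and $q\circ u=\pm q$. Since $q$ has signature $(3,4)$, in fact $q\circ u=q$.

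The rational Pontryagin classes are topological invariants \cite{Nov}, so $P_{d'}\circ u=P_d$. By (\ref{P}) this means that $q(d'h,u\alpha)^2=q(dh,\alpha)^2$ for all $\alpha$. As $q$ is non-degenerate and $u$ is an isometry, $u(dh)=\pm d'h$. Now $h\ne0$, and the ideal of $\Z[1/p]$ generated by the coordinates of a vector is invariant under automorphisms. Hence $d/d'$ is a unit of $\Z[1/p]$.
\end{proof}

\begin{proof}[Proof of corollary \ref{maincor}]
By proposition \ref{adm}, theorem \ref{main} applies to $M$. By propositions \ref{pi1} and \ref{distinct}, the manifolds $X_d$ with $d$ prime to $p$ have fundamental group $\Z/p$ and are pairwise non-homeomorphic.
\end{proof}

\begin{remark}\label{open}
By (\ref{P}) the polynomial $P_d$ is not a multiple of $q^{n-1}$. Comparing with (\ref{genfujiki}), we see that no isomorphism from the rational cohomology ring of $X_d$ to that of a hyperk\"ahler manifold preserves $p_1$. Thus our examples are detected both by the fundamental group and by the first Pontryagin class. I do not know whether question \ref{question} has a positive answer if one requires in addition that $X$ be simply connected, or that the Pontryagin classes correspond.
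\end{remark}

\end{document}
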